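\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}[1][Proof]{\medskip\noindent{\bf #1.}\ }{~\rule{2mm}{2mm}\medskip}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\IR}{{\bf R}}
\newcommand{\IC}{{\bf C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vph}{\varphi}
\newcommand{\wt}{\widetilde}

\title{Divergence of the Post-Newtonian Expansion\\ in the Electrodynamic Two-Body Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two point charges which interact through their Li\'enard--Wiechert fields. Expanding the light-travel times and eliminating higher derivatives turns their equations of motion into the formal ordinary differential equation
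$$
\ddot x=\sum_{N=0}^\infty c^{-N}a_N(x_1-x_2,\dot x),\qquad x=(x_1,x_2),
$$
where $c$ is the speed of light. The problem is to decide whether this post-Newtonian series converges. We prove that it diverges for almost all positions and velocities, whatever the masses, the charges and the value of $c$. More precisely, $\limsup\log|a_N|/(N\log N)=1$ almost everywhere. This holds in Wheeler--Feynman electrodynamics, and in retarded electrodynamics with or without radiation reaction. The divergence comes from an expansive fixed point, at infinite separation, of the map which follows a light ray from one particle to the other and back.
\end{abstract}

\section{Introduction}

We study the equations of motion
\begin{equation}\label{eom}
m_i\frac{du_i}{d\tau_i}=\frac{e_i}{c}\Big(\mu{\cal F}_j^-+(1-\mu){\cal F}_j^+\Big)u_i
+\kappa\,\frac{2e_i^2}{3c^3}\Big(\frac{d^2u_i}{d\tau_i^2}\Big)^{\perp}
\end{equation}
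of two point charges with positions $x_1(t),x_2(t)\in\IR^3$. Here and below $\{i,j\}=\{1,2\}$. The masses $m_i>0$ and the charges $e_i\ne0$ are arbitrary and fixed. We write $\tau_i$ for proper time, $u_i$ for the four-velocity, and $\perp$ for the part orthogonal to $u_i$. The retarded and advanced Li\'enard--Wiechert fields ${\cal F}_j^-$ and ${\cal F}_j^+$ are determined by the motion of particle $j$ at the times
\begin{equation}\label{cone}
t_j^\pm=t\pm c^{-1}|x_i(t)-x_j(t_j^\pm)|,
\end{equation}
so that \eqref{eom} has state-dependent time-shifts. We treat the three standard models
$$
(\mu,\kappa)=(\tfrac12,0),\qquad(\mu,\kappa)=(1,0),\qquad(\mu,\kappa)=(1,1).
$$
These are the time-symmetric theory of Wheeler and Feynman~\cite{wf}, the retarded problem of Synge~\cite{synge}, and the retarded problem with Dirac's radiation reaction~\cite{dirac}.

The classical way of handling \eqref{eom} is reduction of order. One expands in powers of $1/c$, and uses the equation repeatedly to remove the accelerations and their derivatives from the right-hand side. The outcome is a uniquely determined formal series
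\begin{equation}\label{pn}
\ddot x=\sum_{N=0}^\infty c^{-N}a_N(y,v),\qquad x=(x_1,x_2),\quad y=x_1-x_2,\quad v=\dot x,
\end{equation}
called the post-Newtonian, or post-Coulombian, expansion. The term $a_0$ is Coulomb's law, and $a_2$ is due to Darwin~\cite{darwin}. Reductions to all orders, in $1/c$ or in the charges, were developed by Kerner~\cite{kerner}, by Bel, Salas and S\'anchez~\cite{bel}, and by Ja\'en, Llosa and Molina~\cite{jlm}, among others. In that literature expansibility in the small parameter serves to select the physical solutions. High orders of such expansions are still being computed, as a model for the gravitational problem; see~\cite{bern}.

It is commonly expected that \eqref{pn} is only an asymptotic series, but to our knowledge its convergence has not been decided for any of the three models. The rigorous literature deals with other matters. Kunze and Spohn~\cite{ks} justify the first few orders for extended charges. Zhdanov~\cite{zh} studies the convergence of an iterative reduction, rather than of a power series. Chicone~\cite{chicone} relates expansions in a small delay to inertial manifolds. Driver~\cite{driver} and Bauer, Deckert, D\"urr and Hinrichs~\cite{bddh} construct exact collinear solutions. The closest result known to us is that of Ekman, Heinzl and Ilderton~\cite{ehi}, who find that reduction of order diverges for a single radiating charge in a constant crossed field. That divergence is caused by the self-force, which is absent when $\kappa=0$. Nor does a time-shift by itself rule out an exact reduction. In the model of Rudd and Hill~\cite{rh}, where one particle responds to the retarded field and the other to the advanced field, the equations are equivalent to ordinary ones.

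Here we show that \eqref{pn} diverges in all three models, and we find its exact Gevrey order. For all data one has $|a_N|\le(CN)^N$ (Theorem~\ref{upper}), and for almost all data
$$
\limsup_{N\to\infty}\frac{\log|a_N(y,v)|}{N\log N}=1
$$
(Theorem~\ref{main}). Consequently, for almost all initial data there is no solution which is analytic in $t$ and $1/c$ (Corollary~\ref{cor}).

The key idea is taken from Mallet-Paret and Nussbaum~\cite{mpn}. They consider a scalar linear equation with a given analytic time-shift $\eta$, near a fixed point of $\eta$ whose multiplier satisfies $|\lambda|>1$. They linearize $\eta$ by Koenigs' theorem, divide the $n^{\rm th}$ Taylor coefficient of a solution by a factor of the form $\beta^n\lambda^{n(n-1)/2}/n!$, and show that the quotients have a limit $w_\infty$ which obstructs analyticity. In their examples $w_\infty\ne0$ is verified by taking $\lambda$ large. For two charges receding along a line, the light-cone map has just such a fixed point at infinite separation, with multiplier the square of the Doppler factor $q$, and we follow the same plan.

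Two further difficulties must be met. Our system is nonlinear, and its time-shift is one of the unknowns. Also, we can evaluate the obstruction only in the ultrarelativistic limit $q\to\infty$, whereas \eqref{pn} concerns the opposite limit $q\to1$. We join the two limits by estimates which are uniform in complex $q$, together with the maximum principle. The final passage from collinear data to almost all data rests on the polynomial dependence of $a_N$ on the data, a device familiar from P\'erez-Marco's work on normal forms~\cite{pm}.

In Section~2 we define the series \eqref{pn} precisely and prove upper bounds. In Section~3 we linearize the light-cone map of a collinear motion. This gives a nonlinear pantograph system, and Theorem~\ref{transfer} bounds the Taylor coefficients of its solution in terms of the reduced equations of motion. Section~4 determines the true growth of these coefficients. In Section~5 we compare the two estimates and obtain the main theorem. Section~6 lists some questions which we have not settled.

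\section{Reduction of Order: Upper Bounds}

Replacing $t$ by $ct$ turns \eqref{eom} into the same equation with $c=1$, and with each product of two charges multiplied by $g=c^{-2}$. We use these units from now on. Solving the left-hand side for the acceleration gives
\begin{equation}\label{solved}
\ddot x_i(t)=g\,\Phi_i.
\end{equation}
Here $\Phi_i$ is an algebraic function of the separations $x_i(t)-x_j(t_j^\pm)$ and of the velocities $\dot x_i(t)$ and $\dot x_j(t_j^\pm)$. It is a polynomial in $\ddot x_j(t_j^\pm)$, $\ddot x_i(t)$ and $\dddot x_i(t)$. It is holomorphic when the velocities are small and the separations are near a nonzero real vector, provided that the length of a complex separation $y$ is read as $(y\cdot y)^{1/2}$. In estimates, $|\cdot|$ is the Hermitian norm, or for a pair the larger of the two norms. The letter $C$ denotes positive constants which may change from line to line.

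Let $F(y,v;g)$ be holomorphic. We define $(TF)(y,v;g)$ to be the right-hand side of \eqref{solved}, evaluated at $t=0$ along the solution of the ordinary differential equation
\begin{equation}\label{ode}
\ddot x=F(x_1-x_2,\dot x;g),\qquad x_1(0)-x_2(0)=y,\quad\dot x(0)=v.
\end{equation}
There are constants $M\ge1$ and $0<\rho_0\le1/25$ with the following property.
\begin{itemize}
\item[$(*)$] Let $|y-y_0|\le1/10$ for a real unit vector $y_0$. Suppose that the solution of \eqref{ode} exists for complex $|t|\le2$, with $|\dot x|\le\rho_0$ and $|\ddot x|\le1$ there. Then $TF$ is defined at $(y,v;g)$, and $|TF|\le M|g|$.
\end{itemize}
Indeed, for small $\rho_0$ the equations \eqref{cone} have unique roots with $|t_j^\pm\mp1|<1/2$, by the contraction mapping theorem. Also $|\dddot x(0)|\le1$ by Cauchy's estimate. Thus the arguments of $\Phi_i$ lie in a compact set on which it is holomorphic. The roots, and hence $TF$, depend holomorphically on $(y,v;g)$.

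Reduction of order is the iteration
$$
F^0=0,\qquad F^{l+1}=TF^l.
$$
Because of the factor $g$ in \eqref{solved}, if $F-\wt F=O(g^l)$ then $TF-T\wt F=O(g^{l+1})$. Hence $F^{l+1}-F^l=O(g^{l+1})$, and the coefficient $A_n(y,v)$ of $g^n$ in $F^l$ is the same for all $l\ge n$. It is equivariant under rotations. It is homogeneous of degree $-n-1$ in $y$, since \eqref{solved} is invariant under a common dilation of $x$, $t$ and $g$.

Let $A_{n,\ell}$ be the homogeneous part of degree $\ell$ in the Taylor expansion of $A_n$ about $v=0$. In the original units the acceleration is $c^2\sum c^{-2n}A_n(y,v/c)$, and so the coefficients in \eqref{pn} are
\begin{equation}\label{aN}
a_N(y,v)=\sum_{2(n-1)+\ell=N}A_{n,\ell}(y,v).
\end{equation}

We call data {\bf collinear} if $y$, $v_1$ and $v_2$ are parallel, and we then regard them as scalars with $y>0$. Introduce the outward rapidities $\vph_i$ by $v_1=\tanh\vph_1$ and $v_2=-\tanh\vph_2$. On the line of motion the acceleration fields vanish, and \eqref{eom} becomes
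\begin{equation}\label{line}
m_i\frac{d\vph_i}{d\tau_i}=gk\bigg(\mu\frac{e^{-2\vph_j(t_j^-)}}{R_-^2}+(1-\mu)\frac{e^{2\vph_j(t_j^+)}}{R_+^2}\bigg)+\frac{2g\kappa e_i^2}{3}\frac{d^2\vph_i}{d\tau_i^2},
\end{equation}
where $k=e_1e_2$ and $R_\pm=\pm(t_j^\pm-t)$; compare~\cite{bddh}. Distances no longer involve a square root, so complex $y\ne0$ are allowed. By homogeneity the collinear iterates have the form $F^l=y^{-1}f^l(v,g/y)$.

\begin{lemma}\label{apriori}
There is a constant $C$ such that the following bounds hold for all $n\ge1$.
\begin{itemize}
\item[(1)] If $y_0$ is a real unit vector and $v\in\IC^6$ satisfies $|v|<1/(Cn)$, then $|A_n(y_0,v)|\le(Cn^2)^n$.
\item[(2)] In the collinear case, if $0<\rho\le\rho_0/2$ and $v\in\IC^2$ satisfies $|v|<\rho$, then
$$
|A_n(1,v)|\le(Cn/\rho)^ne^{10\rho n^2}.
$$
\end{itemize}
\end{lemma}

\begin{pf}
In both parts let $\eps_0=\rho/(8Mn)$.

For (1) take $\rho=\rho_0/(8n)$, and for $0\le l\le n$ let
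$$
\Omega_l=\Big\{|y-y_0|<\frac{2n-l}{20n},\quad|v|<\frac{(2n-l)\rho}{n},\quad|g|<\eps_0\Big\}.
$$
We claim that $F^l$ is holomorphic on $\Omega_l$ with $|F^l|\le M|g|$. Assume this for some $l<n$, and solve \eqref{ode} with $F=F^l$ from a point of $\Omega_{l+1}$. For $|t|\le2$, and while the solution remains in $\Omega_l$, the velocities change by at most $2M\eps_0<\rho/n$, and $y$ changes by at most $8\rho<1/(20n)$. So the solution does remain in $\Omega_l$, and $(*)$ gives the claim for $l+1$. Cauchy's estimate in $g$, applied to $F^n$, now gives (1).

For (2) we claim that $f^l(v,\eps)$ is holomorphic, with $|f^l|\le M|\eps|$, on
$$
\Omega_l=\Big\{|v|<\frac{(2n-l)\rho}{n},\quad|\eps|<\eps_0e^{-10\rho l}\Big\}.
$$
Start from $y=1$ and $(v,g)\in\Omega_{l+1}$. For $|t|\le2$, and while $(v(t),g/y(t))\in\Omega_l$, we have $|y(t)-1|\le8\rho$. Hence $|y(t)|^{-1}\le e^{10\rho}$ and $|\ddot x|\le2M\eps_0$, and the velocities change by at most $4M\eps_0<\rho/n$. Thus $(v(t),g/y(t))$ remains in $\Omega_l$, and we conclude as before.
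\end{pf}

\begin{theorem}\label{upper}
For every real $(y,v)$ with $y\ne0$ there is a constant $C$ such that $|a_N(y,v)|\le(CN)^N$ for all $N\ge1$.
\end{theorem}

\begin{pf}
Part~(1) of Lemma~\ref{apriori} and Cauchy's estimate give
$$
|A_{n,\ell}(y,v)|\le|y|^{-n-1}(Cn^2)^n(Cn|v|)^\ell.
$$
The sum \eqref{aN} has at most $N$ terms, and in each of them $n\le N$ and $2n+\ell=N+2$.
\end{pf}

\section{The Light-Cone Map {\boldmath$\eta$}: Linearization}

In this section and the next the motion is collinear and $g=1$. Suppose that the particles recede with asymptotic velocities $\pm\tanh(\theta/2)$, and let
$$
q=e^\theta
$$
be the Doppler factor. If the motion were uniform and began at a common event, then a signal received by one particle at proper time $\tau$ would have left the other at proper time $\tau/q$. In the variable $z=1/\tau$ retardation would be the map $z\to qz$, for which $z=0$ is an expansive fixed point.

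We seek parameters on the true world lines for which this remains exact:
\begin{equation}\label{ladder}
\mbox{the retarded point of the point $z$ of line $i$ is the point $qz$ of line $j$.}
\end{equation}
Parametrizations adapted to the ladder of light rays were used, for other purposes, by Nikitin~\cite{nik}. We first derive the equations which follow from \eqref{ladder}, and afterwards construct the parameters.

Let $P_1=t-x_1$ and $\bar P_1=t+x_1$ be the null coordinates along line~1, and let $P_2=t+x_2$ and $\bar P_2=t-x_2$ be those along line~2. Condition \eqref{ladder} says that $\bar P_i(z)=P_j(z/q)$. Put $D=-z\,d/dz$, and define $X_i$ by
$$
DP_i(z)=q^{-1/2}z^{-1}X_i(z),\qquad X_i(z)=1+\sum_{n=1}^\infty X_{i,n}z^n.
$$
Thus $X_i\equiv1$ for uniform motion. Since $e^{2\vph_i}=D\bar P_i/DP_i$ and $(D\tau_i)^2=DP_i\,D\bar P_i$, we have
\begin{equation}\label{phi}
e^{2\vph_i(z)}=\frac{qX_j(z/q)}{X_i(z)},\qquad
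D\tau_i=\frac{L_i(z)}{z},\qquad L_i(z)=\big(X_i(z)X_j(z/q)\big)^{1/2}.
\end{equation}
The distances in \eqref{line} satisfy $2R_-=P_j(z/q)-P_j(qz)$ and $2R_+=P_i(z/q^2)-P_i(z)$. Integrating term by term gives
$$
R_-=q^{-1/2}z^{-1}\sinh\theta\:(SX_j)(z),\qquad
R_+=q^{1/2}z^{-1}\sinh\theta\:(SX_i)(z/q),
$$
where the operator $S$ multiplies the coefficient of $z^n$ by
\begin{equation}\label{sn}
s_n=\frac{\theta}{2\sinh\theta}\int_{-1}^1e^{(n-1)\theta u}\,du.
\end{equation}
Explicitly, $s_n=\sinh((n-1)\theta)/((n-1)\sinh\theta)$ for $n\ne1$, and in particular $s_0=1$. Upon multiplying \eqref{line} by $D\tau_i/m_i$ we obtain the pantograph system
\begin{equation}\label{pant}
D\vph_i=b_izG_i+d_iD(zH_i),\qquad b_i=\frac{k}{m_i\sinh^2\theta},\qquad d_i=\frac{2\kappa e_i^2}{3m_i},
\end{equation}
in which $H_i=D\vph_i/L_i$ and
\begin{equation}\label{G}
G_i(z)=L_i(z)\bigg(\frac{\mu\,X_j(qz)}{X_i(z)\,(SX_j)(z)^2}+\frac{(1-\mu)\,X_i(z/q^2)}{X_j(z/q)\,(SX_i)(z/q)^2}\bigg).
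\end{equation}
Write $[f]_n$ for the coefficient of $z^n$ in $f$. Then the part of degree $n$ of \eqref{pant} reads
\begin{equation}\label{rec}
[\log X_i]_n-q^{-n}[\log X_j]_n=\frac{2b_i}{n}[G_i]_{n-1}-2d_i[H_i]_{n-1}.
\end{equation}
Given the coefficients of lower degree, this is a linear system for $X_{1,n}$ and $X_{2,n}$ with determinant $1-q^{-2n}$. So \eqref{rec} defines functions $X_{i,n}(\theta)$ which are holomorphic for $\re\theta>0$. We write
$$
|X_n|=\max_i|X_{i,n}|,\qquad
\Sigma_\alpha=\{\theta\ne0\:|\:|\arg\theta|\le\alpha\},\quad0<\alpha<\pi/2.
$$

The following result says that $X_n$ cannot be large unless one of $A_1,\ldots,A_n$ is large.

\begin{theorem}\label{transfer}
For each $\alpha$ there is a constant $C$ with the following property. Let $n\ge1$, $0<R\le1$ and $0<\rho\le1/C$, and assume that
$$
\sum_{p=1}^n|A_p(1,v)|R^p\le1\qquad\mbox{for all }v\in\IC^2\mbox{ with }|v|<\rho.
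$$
Then $|X_n(\theta)|\le(CR^{-1}\rho^{-3})^n$ for every $\theta\in\Sigma_\alpha$ with $|\theta|=\rho$.
\end{theorem}

\begin{pf}
Let $f(v,\eps)=\sum_{p\le n}A_p(1,v)\eps^p$ and $F=y^{-1}f(v,1/y)$. Then $|f|\le|\eps|/R$ for $|v|<\rho$ and $|\eps|\le R$. With $\eps=1/y$ as independent variable, the equation $\ddot x=F$ becomes
$$
\frac{dv}{d\eps}=-\frac{f(v,\eps)}{\eps(v_1-v_2)},\qquad\frac{dt}{d\eps}=-\frac{1}{\eps^2(v_1-v_2)}.
$$
The first equation is regular at $\eps=0$, and we solve it with $v_1(0)=-v_2(0)=\tanh(\theta/2)$. While $|v-v(0)|\le\rho/10$ we have $|v_1-v_2|\ge\rho/2$, and so $|dv/d\eps|\le2/(R\rho)$. Thus $v(\eps)$ is holomorphic, and obeys these bounds, for $|\eps|<R\rho^2/20$. The functions $t$, $x_1$ and $x_2$ may contain $\log\eps$, but their differentials are single-valued.

Let $0<|\eps|<R\rho^2/40$. Along the motion through the state $(1/\eps,v(\eps))$ we have $|\eps y(t)-1|\le4\rho$ for $|t|\le2/|\eps|$. After a dilation, $(*)$ therefore provides the times $t_j^\pm$. Define
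$$
\eta_i(\eps)=1/y(t_j^-).
$$
This is the value of $\eps$ at the retarded point, on line $j$, of the point $\eps$ of line $i$. The quotient $\eta_i(\eps)/\eps$ is holomorphic and within $C\rho$ of $1$, so it extends to $\eps=0$. Its value there is that for uniform motion, which for $i=1$ is $(1-v_2(0))/(1-v_1(0))=q$, and likewise is $q$ for $i=2$. By the Schwarz lemma the return map $\eta=\eta_2\circ\eta_1$ and its inverse satisfy
$$
\eta^{\pm1}(\eps)=q^{\pm2}\eps\Big(1+O\Big(\frac{|\eps|}{R\rho}\Big)\Big)
$$
on a disc $|\eps|<R\rho^2/C$.

Since $\re\theta\ge\rho\cos\alpha$, we may increase $C$ so that $|\eta^{-1}(\eps)|\le e^{-\re\theta}|\eps|$ on this disc. Koenigs' limit~\cite{koenigs} then exists there, and summing a geometric series gives
$$
\psi(\eps)=\lim_{l\to\infty}q^{2l}\eta^{-l}(\eps)=\eps\Big(1+O\Big(\frac{|\eps|}{R\rho^2}\Big)\Big),\qquad\psi\circ\eta=q^2\psi.
$$
We parametrize line $i$ by $\eps=\sigma_i(z)$, where
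$$
\sigma_1(z)=\psi^{-1}\Big(\frac{z}{2\sinh(\theta/2)}\Big),\qquad\sigma_2(z)=\eta_1(\sigma_1(z/q)).
$$
These functions are holomorphic for $|z|<R\rho^3/C$, and $\eta_i(\sigma_i(z))=\sigma_j(qz)$, which is \eqref{ladder}. The corresponding functions $q^{1/2}zDP_i$ are
$$
\wt X_i(z)=q^{1/2}\,\frac{1-\tanh\vph_i}{v_1-v_2}\bigg|_{\eps=\sigma_i(z)}\frac{z^2\sigma_i'(z)}{\sigma_i(z)^2}.
$$
One checks that $\wt X_i(0)=1$. After a further increase of $C$, the bounds above give $|\wt X_i|\le C$ for $|z|<R\rho^3/C$.

By the definition of the $A_p$ and by homogeneity, $TF-F=O(\eps^{n+2})$. So our motion satisfies \eqref{line} up to an error $O(z^{n+2})$, and the $\wt X_i$ satisfy \eqref{pant} up to an error $O(z^{n+1})$. Their Taylor coefficients of degree at most $n$ thus obey \eqref{rec}, whence $[\wt X_i]_n=X_{i,n}(\theta)$. Cauchy's estimate completes the proof.
\end{pf}

\section{The Expansive Fixed Point of {\boldmath$\eta$}: Growth of the Coefficients}

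To see what should be expected, keep in \eqref{pant} only the derivative of $X_i$ on the left and the factor $X_j(qz)$ on the right. This leaves the linear system
$$
X_i'(z)=2\mu b_iX_j(qz).
$$
Up to bounded factors, its Taylor coefficients are
$$
M_n=\frac{\beta^nq^{n(n-1)/2}}{n!},\qquad\beta=\frac{2\mu k}{(m_1m_2)^{1/2}\sinh^2\theta}.
$$
Following~\cite[Theorem~4.2]{mpn}, we therefore set
$$
w_{i,n}(\theta)=\frac{m_i^{1/2}X_{i,n}(\theta)}{M_n},\qquad\nu=\frac{2}{q^2-1}.
$$
The exponent $\nu$ will account for the variation of the retarded distance.

\begin{theorem}\label{growth}
The functions $w_{i,n}$ have the following properties.
\begin{itemize}
\item[(1)] For each $\alpha$ and each $\Theta\ge1$ there is a constant $C$ such that
$$
\log|w_{i,n}(\theta)|\le\frac{C(\log n)^2}{|\theta|}
$$
whenever $n\ge2$, $\theta\in\Sigma_\alpha$ and $1/n\le|\theta|\le\Theta$.
\item[(2)] As $n\to\infty$ with $n+i$ even, respectively odd, $n^\nu w_{i,n}(\theta)$ tends to a limit $w_\infty^{\rm even}(\theta)$, respectively $w_\infty^{\rm odd}(\theta)$. Both limits are holomorphic for $\re\theta>0$.
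\item[(3)] For all large real $\theta$, at least one of the two limits is nonzero.
\end{itemize}
\end{theorem}

\noindent{\bf Remark.} The common zeros of the two limits thus form a discrete subset of the half-plane. For every other $\theta>0$ the late-time series $X_1$ and $X_2$ of the collinear motion diverge, and $|X_n|^{1/n^2}\to q^{1/2}$.
\medskip

The proof requires four lemmas. Fix $\alpha$, and for $\theta\in\Sigma_\alpha$ put
$$
Q=|q|=e^{\re\theta},\qquad\Lambda=1+Q+|\theta|^{-1}.
$$
Constants may depend on $\alpha$, but not on $\theta$ or $n$ unless we say so. As $\Lambda\ge2$, constant factors can be absorbed into powers of $\Lambda$. The quantities
$$
1/\re\theta,\qquad|1-q^{-2n}|^{-1},\qquad nQ^{-n},\qquad|b_i|,\qquad|\beta|^{\pm1},\qquad|\nu|
$$
are all at most $\Lambda^C$ for $n\ge1$. By \eqref{sn} we also have $|s_n|\le CQ^{n-1}$ for $n\ge1$.

We shall use the following description of the nonlinear terms. Let $\xi_i=X_i-1$. By \eqref{G}, the series $G_i(z/q)$ is a fixed function, holomorphic near the origin and independent of $\theta$, of finitely many series. Each of these is obtained from $\xi_1$ or $\xi_2$ on multiplying the $n^{\rm th}$ coefficient by one of the bounded factors
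\begin{equation}\label{mult}
1,\quad q^{-n},\quad q^{-2n},\quad q^{-3n},\quad s_nq^{-n},\quad s_nq^{-2n}.
\end{equation}
The factor $1$ occurs only once, namely in the numerator of the retarded term. The series $H_i(z)$ has the same description, with the factors $1$, $q^{-n}$, $n$ and $nq^{-n}$.

\begin{lemma}\label{crude}
For $\theta\in\Sigma_\alpha$ and $n\ge1$ we have $|X_n|\le\Lambda^{Cn}Q^{n(n-1)/2}$.
\end{lemma}

\begin{pf}
For $\delta>0$ the formal series with finite norm
$$
\|f\|=\sum_{n=0}^\infty|[f]_n|\,\delta^nQ^{-n(n-1)/2}
$$
form a Banach algebra, on which the operator $f(z)\to zf(qz)$ has norm $\delta$. The coefficient multipliers which occur in $G_i(z/q)$ and $H_i(z/q)$ are at most $\Lambda^C$. Hence these two series are bounded holomorphic functions of $\xi=(\xi_1,\xi_2)$ on a ball $\|\xi\|<\Lambda^{-C}$. The series formed by the right-hand sides of \eqref{rec} is obtained from them by the above operator, followed by multipliers of size at most $\Lambda^C$.

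The series formed by the left-hand sides of \eqref{rec} is $\xi_i(z)-\xi_j(z/q)+O(\|\xi\|^2)$. On series without constant term, its linear part has an inverse of norm at most $\Lambda^C$. So \eqref{rec} takes the form $\xi=\Psi(\xi)$, where $\Psi$ is holomorphic on the ball and
$$
\|\Psi(\xi)\|\le\Lambda^C(\|\xi\|^2+\delta).
$$
Take $r=\Lambda^{-C_1}$ with $C_1$ large, and $\delta=r^2$. Then $\|\Psi\|\le r/2$ on the ball of radius $2r$. By Cauchy's estimate, $\Psi$ is a contraction of the closed ball of radius $r$. Its fixed point is the formal solution of \eqref{rec}, which therefore satisfies $\|\xi\|\le1$.
\end{pf}

The next lemma is a quantitative form of an observation of Bender~\cite{bender} on rapidly divergent series.

\begin{lemma}\label{comp}
Let $\Gamma$ be holomorphic near the origin of $\IC^p$. Let $f=\sum_{n\ge1}f_nz^n$ be a formal series with values in $\IC^p$ such that $|f_n|\le B^nQ^{n(n-1)/2}$, where $B,Q\ge1$. Then for $n\ge1$
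$$
\big|[\Gamma(f)]_n-\Gamma'(0)f_n\big|\le\sum_{1\le l<n/2}(CB)^lQ^{l^2/2}|f_{n-l}|+(CB)^nQ^{n^2/4},
$$
where $C$ depends only on $\Gamma$.
\end{lemma}

\begin{pf}
Let $\wt f$ consist of the terms of $f$ of degree at most $n/2$. Terms quadratic in $f-\wt f$ have degree greater than $n$, so
$$
[\Gamma(f)]_n=[\Gamma(\wt f)]_n+\sum_{0\le l<n/2}[\Gamma'(\wt f)]_l\,f_{n-l}.
$$
A coefficient of degree $l\ge1$ of $\Gamma(\wt f)$ or $\Gamma'(\wt f)$ is a linear combination of products of components of $f_{n_1},\ldots,f_{n_r}$, where $\sum n_s=l$ and $n_s\le n/2$. By Cauchy's estimates for $\Gamma$, the absolute values of the numerical coefficients have sum at most $C^l$. Finally $\sum n_s^2\le l^2$ in all cases, and $\sum n_s^2\le n^2/2$ when $l=n$.
\end{pf}

Let $W_n=1+\max\{|w_{i,p}|\:|\:1\le p\le n,\ i=1,2\}$.

\begin{lemma}\label{sharp}
There is a constant $C_0\ge4$ such that the following holds for $\theta\in\Sigma_\alpha$, with $n_0=\lceil C_0\log\Lambda/\re\theta\rceil$. For every $n>n_0$,
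\begin{equation}\label{wrec}
\Big|w_{i,n}-\Big(1-\frac{\nu}{n-2}\Big)w_{j,n-1}\Big|\le Q^{-n/8}W_n.
\end{equation}
Moreover $\sum_{n>n_0}Q^{-n/8}\le1/2$.
\end{lemma}

\begin{pf}
By Lemma~\ref{crude} we may apply Lemma~\ref{comp}, with $B=\Lambda^C$, to $\log X_i$, to $G_i(z/q)$ and to $H_i$. Put
$$
E_n=\sum_{1\le l<n/2}\Lambda^{Cl}Q^{l^2/2}|X_{n-l}|+\Lambda^{Cn}Q^{n^2/4}.
$$
Reading off the linear terms from \eqref{phi} and \eqref{G}, we obtain
\begin{align*}
[\log X_i]_n&=X_{i,n}+O(E_n),\\
[G_i]_n&=\mu(q^n-2s_n)X_{j,n}+O(|X_n|+Q^nE_n),\\
[H_i]_n&=O(n|X_n|+nE_n).
\end{align*}
Also $2s_n=\nu q^n/(n-1)+O(\Lambda^C)$ for $n\ge2$. Hence for $n\ge3$ equation \eqref{rec} gives
\begin{multline}\label{err}
\Big|X_{i,n}-\frac{2\mu b_iq^{n-1}}{n}\Big(1-\frac{\nu}{n-2}\Big)X_{j,n-1}\Big|\\
\le(n\Lambda)^C\big(Q^{-n}|X_n|+|X_{n-1}|+E_n+Q^nE_{n-1}\big).
\end{multline}
We multiply this by $m_i^{1/2}/|M_n|$. Since $2\mu b_i/\beta=(m_j/m_i)^{1/2}$, the left-hand side becomes that of \eqref{wrec}.

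On the right-hand side we use
$$
|M_{n-l}/M_n|\le(n\Lambda)^{Cl}Q^{-l(2n-l-1)/2}.
$$
The first two terms contribute at most $(n\Lambda)^CQ^{-n}W_n$. For $l<n/2$ we have $l^2/2-l(2n-l-1)/2\le-ln/2$. Therefore
$$
\frac{E_n}{|M_n|}\le W_n\sum_{l\ge1}\delta_n^l+\delta_n^n,\qquad\delta_n=(n\Lambda)^CQ^{-n/4}.
$$
The last term of \eqref{err} is handled in the same way, since $Q^n|M_{n-1}/M_n|\le(n\Lambda)^C$. Provided that $\delta_n$ and $\delta_{n-1}$ are at most $1/2$, the total is thus at most $(n\Lambda)^{C_2}Q^{-n/4}W_n$ for some constant $C_2$.

Now put $u=n\re\theta$, so that $Q^n=e^u$ and $n\le u\Lambda^C$. If $u\ge C_0\log\Lambda$ with $C_0$ large, then the proviso holds and $(n\Lambda)^{C_2}\le e^{u/8}$. This proves \eqref{wrec}. Finally
$$
\sum_{n>n_0}Q^{-n/8}\le\frac{\Lambda^{-C_0/8}}{1-Q^{-1/8}}\le\Lambda^{C-C_0/8},
$$
which is at most $1/2$ for large $C_0$.
\end{pf}

\begin{lemma}\label{ultra}
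Fix $n$ and let $\theta\to+\infty$ through real values. Then $W_n=O(q^\kappa)$. If $n\ge3$, then $q^{-\kappa}(w_{1,n},w_{2,n})$ tends to a nonzero vector.
\end{lemma}

\begin{pf}
In this proof constants may depend on $n$. Note that $|M_n|$ is asymptotic to a positive multiple of $q^{n(n-1)/2-2n}$. Put
$$
h_1=-2,\qquad h_n=\frac{n(n-1)}{2}-2n+\kappa\quad\mbox{for }n\ge2.
$$
We show by induction that $|X_n|=O(q^{h_n})$. For $n=1$ equation \eqref{rec} is $X_{i,1}-q^{-1}X_{j,1}=2b_i$, so that
\begin{equation}\label{X1}
q^2X_{i,1}\to8k/m_i.
\end{equation}

Suppose that $n_1+\cdots+n_r=n$ with $r\ge2$ and $n_s\ge1$, and that $r'$ of the $n_s$ exceed $1$. Then
$$
\sum_sh_{n_s}-h_n=-\sum_{s<s'}n_sn_{s'}+\kappa(r'-1)\le-1.
$$
Thus, by the induction hypothesis, every nonlinear term of degree $n$ is $O(q^{h_n-1})$. All the factors in \eqref{mult} except the first tend to zero. Hence for $n\ge2$
$$
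[G_i]_{n-1}=q^{n-1}\big(\mu X_{j,n-1}+o(q^{h_{n-1}})\big),\qquad
[H_i]_{n-1}=\frac{n-1}{2}X_{i,n-1}+o(q^{h_{n-1}}).
$$
We have $n-3+h_{n-1}\le h_n$. If $\kappa=1$ then also $h_{n-1}\le h_n$, while if $\kappa=0$ then $d_i=0$. So \eqref{rec} yields
\begin{equation}\label{lead}
X_{i,n}=\frac{8\mu k}{nm_i}q^{n-3}X_{j,n-1}-(n-1)d_iX_{i,n-1}+o(q^{h_n}).
\end{equation}
This completes the induction, and proves that $W_n=O(q^\kappa)$.

If $\kappa=0$, then \eqref{lead} says that $w_{i,n}=w_{j,n-1}+o(1)$ for $n\ge2$. By \eqref{X1} we have $w_{i,1}\to m_j^{1/2}/\mu$, and the lemma follows.

Let $\kappa=1$, so that $\mu=1$ and $h_1=h_2=h_3=-2$. From \eqref{X1} and \eqref{lead},
$$
q^2X_{i,2}\to-\frac{8kd_i}{m_i},\qquad
q^2X_{i,3}\to\frac{16k}{m_i}\Big(d_i^2-\frac{4kd_j}{3m_j}\Big).
$$
If the last limit vanished for both values of $i$, then $d_1d_2$ would equal $16k^2/(9m_1m_2)$. However $d_1d_2=4k^2/(9m_1m_2)$. So the assertion holds for $n=3$. For $n\ge4$ we have $h_{n-1}<h_n$, and \eqref{lead} gives $w_{i,n}=w_{j,n-1}+o(q)$.
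\end{pf}

\begin{pf}[Proof of Theorem~\ref{growth}]
For $n>n_0$ the inequality \eqref{wrec} implies that
$$
(1-Q^{-n/8})W_n\le\Big(1+\frac{|\nu|}{n-2}\Big)W_{n-1}.
$$
Since $n_0\ge4$, it follows that
\begin{equation}\label{W}
W_n\le2n^{|\nu|}W_p\qquad\mbox{whenever }n\ge p\ge n_0.
\end{equation}
By Lemma~\ref{crude} we also have $W_p\le(p\Lambda)^{Cp}$ for every $p$. In the region considered in~(1), with constants depending on $\Theta$, one has
$$
\Lambda\le Cn,\qquad n_0\le\frac{C\log n}{|\theta|},\qquad|\nu|\le\frac{C}{|\theta|}.
$$
We apply the bound on $W_p$ with $p=\min\{n,n_0\}$, and then \eqref{W} if $n>n_0$. This proves~(1).

Next let $\wt w_{i,n}=n^\nu w_{i,n}$. For $\nu$ in a bounded set and $n>p\ge n_0$, we have from \eqref{wrec} and \eqref{W} that
\begin{equation}\label{wt}
\wt w_{i,n}=\big(1+O(|\nu|n^{-2})\big)\wt w_{j,n-1}+O\big(n^{2|\nu|}Q^{-n/8}W_p\big).
\end{equation}
Both error terms are summable in $n$, locally uniformly in $\theta$. Since $n+i$ and $n-1+j$ have the same parity, and $\alpha$ is arbitrary, this proves~(2).

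For real $\theta\ge1$ the integer $n_0$ is bounded, so we may take a fixed $p\ge4$ in \eqref{wt}. As $\theta\to+\infty$ we have $\nu\to0$ and $Q\to\infty$. Hence the two limits in~(2) equal $w_{1,p}+o(W_p)$ and $w_{2,p}+o(W_p)$, in some order. Lemma~\ref{ultra} now gives~(3).
\end{pf}

\section{Divergence (Almost Everywhere)}

We come to the main result and its consequence for solutions.

\begin{theorem}\label{main}
Consider any of the three models, with arbitrary positive masses and nonzero charges. Then
\begin{equation}\label{order}
\limsup_{N\to\infty}\frac{\log|a_N(y,v)|}{N\log N}=1
\end{equation}
for Lebesgue almost every $(y,v)\in\IR^3\times\IR^6$. The same holds for almost every collinear $(y,v)\in(0,\infty)\times\IR^2$. For all such data the series \eqref{pn} diverges for every $c>0$.
\end{theorem}

\begin{corollary}\label{cor}
Let $(y,v)$ satisfy \eqref{order}. Then \eqref{eom} has no solution $x(t;c)$ which is holomorphic in $(t,1/c)$ near $(0,0)$ and which has the initial separation $y$ and the initial velocities $v$ for every $c$.
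\end{corollary}

Growth of $X_n$ at a fixed value of $\theta$ is not enough to determine the order in \eqref{order}. The following lemma shows that the growth persists when $\theta$ is almost as small as $1/n$.

\begin{lemma}\label{slow}
Let $0<a<1$. Then there exist $\alpha<\pi/2$ and $C$ such that for every large $n$ there is a point $\theta_n\in\Sigma_\alpha$ with
$$
|\theta_n|=n^{-a},\qquad\log|X_n(\theta_n)|\ge n^{2-a}/C.
$$
\end{lemma}

\begin{pf}
Choose $\gamma$ with $1<\gamma<1/a$, and let $\alpha=\pi/(2\gamma)$. Fix a real $\theta_*\ge1$ as in part~(3) of Theorem~\ref{growth}, and put $\Theta=2\theta_*$ and $\rho=n^{-a}$. The function
$$
h(\theta)=\log\max_i|w_{i,n}(\theta)|
$$
is subharmonic for $\re\theta>0$. For each $n$ both parities of $n+i$ occur, and so $h(\theta_*)\ge-C\log n$ for large $n$.

Let $\Omega$ be the region $|\arg\theta|<\alpha$, $\rho<|\theta|<\Theta$. On its closure $\re(1/\theta)\ge|\theta|^{-1}\cos\alpha$. Thus by part~(1) of Theorem~\ref{growth},
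$$
h(\theta)\le K\re(1/\theta),\qquad K=C(\log n)^2.
$$
The harmonic function
$$
\omega(\theta)=\rho^\gamma\big(|\theta|^{-\gamma}-\Theta^{-2\gamma}|\theta|^\gamma\big)\cos(\gamma\arg\theta)
$$
is at most $1$ on the inner arc $|\theta|=\rho$, and it vanishes on the rest of $\partial\Omega$.

Let $\theta_n$ be a point of the inner arc at which $h$ is largest, and put $A=\max\{0,-h(\theta_n)\}$. Then $h-K\re(1/\theta)+A\omega\le0$ on $\partial\Omega$, and hence in $\Omega$. Evaluating this at $\theta_*$, where $\omega\ge\rho^\gamma/C$, gives
$$
A\le Cn^{a\gamma}(\log n)^2.
$$
For large $n$ we have $|\beta|\ge1$ at $\theta_n$. Therefore
$$
\log|X_n(\theta_n)|\ge\frac{n(n-1)}{2}\,n^{-a}\cos\alpha-n\log n-Cn^{a\gamma}(\log n)^2.
$$
Since $a\gamma<1<2-a$, the first term dominates.
\end{pf}

We shall use the following consequence of the Remez inequality of Brudnyi and Ganzburg~\cite{bg}. If $E\subseteq\IR^d$ has positive Lebesgue measure, then there is a constant $K$ such that the coefficients of every polynomial $P$ of degree at most $N$ are bounded by $K^N\sup_E|P|$, for every $N\ge0$.

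\begin{pf}[Proof of Theorem~\ref{main}]
By Theorem~\ref{upper} the limit superior never exceeds $1$. Suppose that it is less than $1$ on a set of positive measure, either of general data or of collinear data.

Fix a real unit vector $y_0$. By \eqref{aN} and homogeneity,
$$
\Pi_N(v,\eps)=\eps^{-2}a_N(y_0/\eps,v)=\sum_{2(p-1)+\ell=N}A_{p,\ell}(y_0,v)\,\eps^{p-1}
$$
is a polynomial of degree at most $N$ in $(v,\eps)$. By rotational symmetry, Fubini's theorem and countable additivity, there exist $0<s<1$ and $K\ge1$ such that
$$
|\Pi_N|\le K^{N+1}N^{sN}\qquad\mbox{for all }N\ge0
$$
on a set of positive measure in $\IR^7$, or in $\IR^3$ in the collinear case. The Remez inequality gives the same bound, with a larger $K$, for the coefficients of $\Pi_N$. In either case we may now restrict to collinear velocities. Increasing $K$ once more, we obtain
\begin{equation}\label{hyp}
|A_{p,\ell}(1,v)|\le K^{N+1}N^{sN}|v|^\ell\qquad\mbox{for }v\in\IC^2,\quad N=2(p-1)+\ell.
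\end{equation}

As $s<1$, we can choose $a\in(0,1)$ with $s(2-a)<a$. Let $n$ be large and put $\rho=n^{-a}$. We claim that
\begin{equation}\label{tame}
|A_p(1,v)|\le n^{C_3p}\qquad\mbox{for }1\le p\le n\mbox{ and }|v|<\rho,
\end{equation}
with $C_3$ independent of $n$. To see this we split the sum $A_p=\sum_\ell A_{p,\ell}$ at $\ell=30\rho n^2$.

Part~(2) of Lemma~\ref{apriori}, with $3\rho$ in place of $\rho$, and Cauchy's estimate give
$$
|A_{p,\ell}(1,v)|\le e^{-\ell}(Cp/\rho)^pe^{30\rho n^2}\qquad\mbox{for }|v|<\rho.
$$
So the terms with $\ell\ge30\rho n^2$ contribute at most $2(Cp/\rho)^p\le n^{Cp}$.

For the remaining terms $N\le32n^{2-a}$. Put $B=K(32n^{2-a})^s$. By the choice of $a$ we have $B\rho\le1/2$ for large $n$, and then \eqref{hyp} gives
$$
|A_{p,\ell}(1,v)|\le KB^{2(p-1)}(B\rho)^\ell\le n^{Cp}\,2^{-\ell}.
$$
This proves \eqref{tame}.

Take $\alpha$ and $\theta_n$ from Lemma~\ref{slow}. By \eqref{tame}, Theorem~\ref{transfer} applies with $R=\frac12n^{-C_3}$, and it yields $\log|X_n(\theta_n)|\le Cn\log n$. Lemma~\ref{slow} gives $\log|X_n(\theta_n)|\ge n^{2-a}/C$. Since $2-a>1$, these bounds are incompatible for large $n$. This proves \eqref{order}.

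Finally, \eqref{order} implies that the terms $c^{-N}a_N(y,v)$ are unbounded for every $c>0$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor}]
We return to the original units. Suppose that such a solution exists. After a translation we may assume that $x_2(0;c)=0$. The times \eqref{cone} are holomorphic in $(t,1/c)$, so \eqref{eom} is an identity between power series in $1/c$. At order zero it is the Coulomb problem. At each order $N\ge1$ it is a linear second-order ordinary differential equation for the $N^{\rm th}$ coefficient of $x$, with zero initial data and with an inhomogeneous term determined by the earlier coefficients. The coefficients are therefore unique.

The solution of \eqref{ode} with $F=F^l$, written in the original units and with the same initial data, is holomorphic in $(t,1/c)$. It satisfies \eqref{eom} up to an error $O(c^{-2l})$ in the accelerations. So it agrees with $x$ to that order. As $l$ is arbitrary, the Taylor series of $\ddot x(0;c)$ in $1/c$ is \eqref{pn}. That series would then converge for large $c$, contrary to \eqref{order}.
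\end{pf}

\section{Open Questions}

Theorem~\ref{main} allows an exceptional set of measure zero, and we do not know whether this set is empty. In particular the theorem does not decide the case of two charges which are momentarily at rest. Similarly, we have not excluded isolated values $\theta>0$ at which both limits in Theorem~\ref{growth} vanish. The linear result~\cite[Theorem~4.5]{mpn} suggests that when $\kappa=0$ the late-time series would converge at such a value.

Formula \eqref{order} does not see factors such as $(\log N)^{-N}$. For collinear data, a heuristic expansion of $M_n$ in powers of $\theta$ suggests that the largest coefficients have size $(N/(\log N)^2)^N$, up to exponential factors. We have no proof of this. It would also be useful to know whether \eqref{pn} is Borel summable, and how its sum would be related to the exact solutions of~\cite{bddh} and~\cite{driver}.

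Our results concern the equations of motion. They do not determine whether the expansion in $1/c$ of an integrated quantity, such as a scattering angle or a periastron advance, converges.

Lastly, the expansive fixed point is a matter of kinematics, and it is present whenever two receding bodies interact along light cones. One may ask whether it makes the post-Newtonian equations of motion of general relativity diverge as well. There the field is nonlinear and propagates inside the light cone too, and our argument does not apply.

\end{document}
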